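# The Hu–Zhu conjecture, and 3-choosability of planar graphs without 3- and 5-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Hu and Zhu that a triangle-free planar graph can be colored from lists of size 3 on an induced bipartite subgraph and lists of size 4 elsewhere. We also prove that every planar graph without 3-cycles and 5-cycles is 3-choosable. Both results follow from one inequality for list-critical plane graphs.

## 1. Introduction

Alon and Tarsi [1] proved that bipartite planar graphs are 3-choosable, and Thomassen [11] proved the same for planar graphs of girth at least 5. Triangle-free planar graphs are 3-degenerate and hence 4-choosable, but Voigt [12] showed that they need not be 3-choosable.

Hu and Zhu [7] conjectured the following statement, which is our first result.

**Theorem 1.** *Let G be a triangle-free planar graph and let X ⊆ V(G) induce a bipartite subgraph. If |L(v)| = 3 for v ∈ X and |L(v)| = 4 for v ∉ X, then G is L-colorable.*

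Hu and Zhu proved this when X is independent. The strongest previous result is due to Hartke, Li, Pappe, Soufan, Tian and Xiang [6]. They allow G[X] to consist of isolated vertices and isolated edges, with each edge at distance at least 15 in G from all other components.

Our second result shows that only the two shortest odd cycles need to be excluded in the Alon–Tarsi theorem.

**Theorem 2.** *Every planar graph without 3-cycles and 5-cycles is 3-choosable.*

Lam, Shiu and Song [10] proved this when 6-cycles are also excluded. Dvořák, Lidický and Škrekovski proved 3-choosability for triangle-free planar graphs without 7- and 8-cycles [2], and for those in which no 4-cycle shares an edge with another 4- or 5-cycle [3]. All these results restrict even cycles. To our knowledge, no lower bound on the odd girth alone was known to suffice. The bound 7 in Theorem 2 is optimal by Voigt's example.

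**Method.** As in Thomassen's arguments, we allow short lists on the outer face. We control them with a potential function, in the spirit of Kostochka and Yancey [9]. In a minimal counterexample, counting produces a boundary edge whose ends have the same list of size 2. We then identify two opposite vertices of the 4-face at this edge. An uncrossing argument, analogous to the folding lemma of Klostermeyer and Zhang [8], shows that one of the two possible identifications succeeds. For Theorem 1 we also pair up odd faces through vertices with four colors, much as in Hadlock's treatment of planar maximum cuts [5].

Besides elementary facts about plane graphs, we use only Fáry's theorem [4] that every simple plane graph can be redrawn with straight edges.

## 2. Frames and their potential

Graphs are finite and simple. The bounded faces of a plane graph are *inner*. A vertex is *outer* if it lies on the unbounded face, and *inner* otherwise. Subgraphs inherit the drawing. In a connected plane graph, |f| is the length of the boundary walk of the face f. A face *meets* a vertex set if its boundary contains a vertex of that set.

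For disjoint vertex sets R and S, let e(R) count the edges within R, let e(R,S) count those between R and S, and let e⁺(R) count those with at least one end in R. We write [P] for 1 if P holds and 0 otherwise.

A graph is *L-critical* if it is not L-colorable but all its proper induced subgraphs are. A vertex set is L-critical if it induces such a graph. Every graph that is not L-colorable has an L-critical set. An L-critical graph is connected and satisfies deg(v) ≥ |L(v)| for every v.

We use two forms of Euler's formula. If G is a connected plane graph with n vertices, e edges and outer face of length ℓ, then

$$\sum_{f\text{ inner}}(|f|-4)=4n-2e-\ell-4. \tag{1}$$

Suppose an inner face φ of a connected subgraph of G contains q vertices and k edges of G. Then it contains 1+k−q faces of G, of total length |φ|+2k. Hence

$$|\varphi|-4=2(k-2q)+\sum_{f\subseteq\varphi}(|f|-4). \tag{2}$$

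### Frames

A *frame* consists of a connected triangle-free plane graph G = (V,E), a list assignment L, an integer r(f) ≥ 0 for each inner face f, and a finite multiset F of *marks*. Each mark lies in a specified inner face f. It is either a *stub*, consisting of one vertex of the boundary of f, or a *link*, consisting of two distinct such vertices.

Let d_F(v) be the number of marks containing v, and let s(f) be the number of stubs in f. A mark that lies in f and contains v is *weak at v* if r(f) = 0 and all neighbors of v on the boundary of f have lists of size 4. We require:

- **(F1)** All lists have size at most 4. For each inner vertex v, either |L(v)| = 4 and d_F(v) is even, or |L(v)| = 3 and d_F(v) = 0.
- **(F2)** Each inner face satisfies 2r(f)+s(f) ≤ |f|−4. If |f| ≥ 5, then 2r(f)+s(f) > 0.
- **(F3)** At most two marks are weak at any one vertex.

An inner face f is *loaded* if r(f) > 0 or some mark lies in f. By (F2) and triangle-freeness, every unloaded inner face is bounded by a 4-cycle.

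We view a multiset F′ of marks as a multigraph, with links as edges and stubs as half-edges. A component is *odd* or *even* according to its number of stubs. This number has the same parity as the number of odd-degree vertices in the component. Write s(F′) for the number of stubs and κ(F′) for the number of odd components, and put

$$p(F')=\frac{s(F')-\kappa(F')}{2}=\sum_{K\text{ component of }F'}\left\lfloor \frac{s(K)}2\right\rfloor .$$

Deleting marks never increases p.

### The potential

Let R ⊆ V. A face is *within R* if it is inner and all its vertices belong to R. A vertex is *interior to R* if all faces incident with it are within R. Let F[R] consist of the marks in faces within R.

A *reduction on R* is obtained from F[R] by deleting links so that every vertex interior to R has even degree. In particular, F[R] is itself a reduction. A vertex v ∈ R *pays* in a reduction F′ if d_{F′}(v) > 0, or if v is interior to R and |L(v)| = 4. The *cost* of F′ is

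$$\#\{\text{paying vertices}\}+\sum_{f\text{ within }R}r(f)+p(F').$$

Let π(R) be the minimum cost of a reduction on R.

If R and S are disjoint, a reduction on R∪S restricts to reductions on R and on S, and no new vertex pays. Therefore

$$\pi(R\cup S)\ge\pi(R)+\pi(S). \tag{3}$$

Define the *potential* and the *excess* of R by

$$\nu(R)=e(R)-\sum_{v\in R}(|L(v)|-1)+\pi(R),\qquad \xi(R)=\nu(R)+e(R,V\setminus R).$$

The potential of the frame is ν(V). If L′ is obtained by shortening lists only at vertices not interior to R, then π(R) is unchanged. We write ν_{L′}(R) for the resulting potential.

**Theorem 3.** *Every frame in which G is L-critical has ν(V) ≥ 1.*

We need one further quantity. For a set Q of inner vertices, put

$$\eta(Q)=e^+(Q)-2|Q|+\sum_{f\text{ meets }Q}\bigl(r(f)+\tfrac12 s(f)\bigr).$$

An inner vertex can pay only if it has four colors, so the reduction F[Q] shows that

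$$\xi(Q)\le\eta(Q). \tag{4}$$

Call Q *clean* if no loaded face meets both Q and V∖Q. In that case the marks in faces meeting Q have all their vertices in Q. By (F1) they form only even components, so η(Q) is an integer.

## 3. Theorems 1 and 2 follow from Theorem 3

Use F as a reduction on V. For each inner vertex v, the quantity |L(v)|−1−[v pays] equals 2. Hence (1) and (F2) give

$$2\nu(V)\le 2\sum_{v\text{ outer}}\bigl(3-|L(v)|+[d_F(v)>0]\bigr)-\ell-4. \tag{5}$$

The hypotheses of both theorems pass to induced subgraphs, so a counterexample may be assumed L-critical. It suffices to make it a frame in which every vertex in a mark has four colors. Then (5) gives ν(V) < 0, contradicting Theorem 3.

**Proof of Theorem 2.** Let all lists have size 3. No face has length 5, since a closed walk of length 5 contains a 3-cycle or a 5-cycle. Take F = ∅ and r(f) = [|f| ≥ 6]. This is a frame. ∎

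**Proof of Theorem 1.** Let X₁, X₂ be a bipartition of G[X], and let Y = V∖X. Draw G with straight edges, none of them horizontal. Direct all edges at X₁ away from X₁, all edges at X₂ towards X₂, and all edges within Y upwards.

Call an angle between consecutive edges at a vertex *mixed* if one edge enters the vertex and the other leaves it. Mixed angles occur only at vertices of Y, and every vertex has an even number of them.

Along the boundary walk of a face f, the edges switch between forward and backward exactly at the angles that are not mixed. There is an even number of switches. So the number of mixed angles in f has the parity of |f|.

In each inner face f, pair up the mixed angles, leaving one over if |f| is odd. A pair at distinct vertices gives a link, a pair at the same vertex is discarded, and a leftover angle gives a stub. Put r(f) = ⌊(|f|−4)/2⌋. Then (F1) and (F2) hold.

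A mark that is weak at v comes from a mixed angle at v whose two edges lie within Y. One of these edges runs above v and the other below it, so the angle contains one of the two horizontal directions at v. There are at most two such angles. This proves (F3). ∎

## 4. Removing holes

Suppose G[H] is connected. A *hole* of H is a nonempty set consisting of all vertices of G that lie in one inner face of G[H]. Let H̄ be the union of H and its holes. A hole Q consists of inner vertices, and G−Q is connected, because G is connected and all neighbors of Q outside Q lie in H.

**Lemma 4.** *In a frame, let G[H] be connected, and let L′ be obtained from L by shortening lists only at outer vertices of G[H]. Suppose every hole Q of H satisfies one of the following:*

*(a) ξ(Q) ≥ 1;*

*(b) Q is clean and η(Q) ≥ 1;*

*(c) Q is clean and consists of one vertex of degree 2.*

*Then G[H], with the lists L′, carries a frame of potential at most ν_{L′}(H̄).*

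*Proof.* The inner faces of G[H̄] are the faces within H̄, and its inner vertices are those interior to H̄. Let F′ be a reduction on H̄ of minimum cost. An inner face of G[H] containing no vertex is a face of G. It keeps its value of r and its marks from F′.

Now let φ be an inner face of G[H] containing a hole Q. The faces of G inside φ are exactly those meeting Q. Let F_φ consist of the marks of F′ in these faces, and define

$$r(\varphi)=e^+(Q)-2|Q|+\sum_{f\subseteq\varphi}r(f)+p(F_\varphi).$$

Restricting F′ to Q shows that r(φ) ≥ ξ(Q). By (2) and (F2),

$$2r(\varphi)+\kappa(F_\varphi)\le|\varphi|-4 .$$

Vertices of Q have even degree in F_φ, so all odd-degree vertices of F_φ lie on the boundary of φ. In each component of F_φ, pair up the odd-degree vertices by new links, adding a new stub if one is left over. Replace F_φ by these new marks, all lying in φ. Then s(φ) = κ(F_φ).

If Q is clean, there are no new marks and r(φ) = η(Q). Thus r(φ) ≥ 1 in cases (a) and (b). In case (c), r(φ) = 0, and (2) gives |φ| = 4. So (F2) holds, and no new mark is weak. Shortening lists cannot make a mark weak, so (F3) holds. The parity of each degree is preserved and no degree becomes positive, so (F1) holds.

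Let F″ be the resulting multiset of marks. Each component of F″ lies within a component of F′. The number of stubs on the vertex set of each component of F′ keeps its parity. Hence κ(F″) ≥ κ(F′). Since s(F″) = s(F′)−2∑p(F_φ), we get

$$p(F'')\le p(F')-\sum_\varphi p(F_\varphi).$$

No new vertex pays, and each vertex v in a hole has |L(v)|−1−[v pays] = 2. The claimed bound now follows from the definition of r(φ). ∎

## 5. Proof of Theorem 3

Suppose the theorem fails. Choose an L-critical frame with ν(V) ≤ 0 that has the fewest vertices and, subject to that, the fewest marks. A critical one-vertex frame has an empty list and potential 1. So |V| ≥ 2, and all lists are nonempty.

The only reduction on V is F itself. Otherwise some proper reduction would have minimum cost, since deleting links never increases cost, and it would give a counterexample with fewer marks. Thus the links contain no cycle, no parallel pair, and no path between distinct outer vertices. With (F1), this gives:

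> **(T)** Every component of F is a tree, with stubs attached, containing at most one outer vertex. If a link is deleted, each of the two resulting parts that has no outer vertex is odd.

### 5.1. Positive excess

Call a nonempty proper subset R of V *admissible* if every component of G−R contains an outer vertex of G. Every hole is admissible.

Let U = V∖R, and let ψ be any assignment of colors to U, not necessarily proper or from the lists. For v ∈ R put L_ψ(v) = L(v)∖ψ(N(v)∩U). We say that ψ *spares* v if

$$|L_\psi(v)|>|L(v)|-|N(v)\cap U|.$$

This happens if a neighbor of v in U receives a color outside L(v), or if two such neighbors receive the same color.

**Lemma 5.** *Let R be admissible and U = V∖R.*

*(i) If H ⊆ R is L_ψ-critical, then H̄ ⊆ R, the set R∖H̄ is admissible or empty, and*

$$\nu(\bar H)+e(\bar H,U)\ge1+\#\{v\in\bar H:\ \psi\text{ spares }v\}.$$

*(ii) ξ(R) ≥ 1.*

*(iii) If ξ(R) = 1, then G[R] is connected, and it is L_ψ-colorable whenever ψ spares a vertex of R.*

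*Proof.* We use induction on |R|.

For (i), every component of G[U] contains an outer vertex of G and so lies in the outer face of G[H]. Hence H̄ ⊆ R, and every vertex of H̄ with a neighbor in U is an outer vertex of G[H]. Since G[H] is L-colorable, such a vertex exists. It follows that R∖H̄ is admissible or empty.

By induction, every hole of H has excess at least 1. Lemma 4 and the minimality of G give ν_{L_ψ}(H̄) ≥ 1. Now (i) follows from

$$\nu(\bar H)+e(\bar H,U)=\nu_{L_\psi}(\bar H)+\sum_{v\in\bar H}\bigl(|L_\psi(v)|-|L(v)|+|N(v)\cap U|\bigr).$$

For any such H, inequality (3) gives

$$\xi(R)\ge\nu(\bar H)+e(\bar H,U)+\xi(R\setminus\bar H).$$

By (i) and induction, the right side is at least 1. It is at least 2 unless R = H̄ and no vertex is spared. Finally, G[U] has an L-coloring ψ, and this coloring does not extend to G, so some L_ψ-critical set H exists. This proves (ii) and (iii). ∎

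**Lemma 6.** *Every nonempty set Q of inner vertices has η(Q) ≥ 1. Consequently, no cycle of length at most 5 has a vertex inside it.*

*Proof.* Suppose G−Q has a component, with vertex set I, that contains no outer vertex. Then

$$\eta(Q\cup I)-\eta(Q)=e(I)-2|I|+\sum_{f\text{ within }I}\bigl(r(f)+\tfrac12s(f)\bigr).$$

This is negative by (F2) and by (1) applied to G[I], all of whose inner faces have length at least 4. So we may assume Q is admissible, and then η(Q) ≥ ξ(Q) ≥ 1.

If Q ≠ ∅ is the set of vertices inside a cycle C, then (2) and (F2) give |C|−4 ≥ 2η(Q) ≥ 2. ∎

### 5.2. Outer vertices

A *trial* (U,ψ,H) consists of:

- a connected set U ≠ V of at most three vertices, containing an outer vertex;
- an L-coloring ψ of G[U];
- an L_ψ-critical set H ⊆ V∖U.

Such an H exists for every choice of U and ψ. Put A = H̄ and B = V∖(U∪A). An inner face is *split* if it is within none of U, A, B, and a mark is split if its face is. As |U| ≤ 3, every inner face meeting U is split, and π(U) = 0.

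Put Δ = π(V)−π(A)−π(B). Then

$$0\ge\nu(V)=e(U)-\sum_{v\in U}(|L(v)|-1)+\bigl(\nu(A)+e(A,U)\bigr)+\xi(B)+\Delta. \tag{6}$$

By Lemma 5,

$$\nu(A)+e(A,U)\ge1,\qquad \nu(A)+e(A,U)+\xi(B)\ge1+[\psi\text{ spares a vertex}]. \tag{7}$$

We bound Δ by passing from F to F[A] and F[B], that is, by deleting the split marks. Thus Δ is at least the sum of three nonnegative terms: the number of vertices that stop paying, the sum of r(f) over split faces, and the decrease in p.

For an outer vertex v, let σ(v) = 1 if some neighbor's list does not contain L(v), and let σ(v) = 0 otherwise. Take a trial with U = {v}, choosing a color that spares a neighbor if σ(v) = 1. Then (6) and (7) give

$$|L(v)|\ge2+\sigma(v)+\Delta. \tag{8}$$

**Lemma 7.** *Every outer vertex v satisfies d_F(v) ≤ 2 and |L(v)| ≥ 2+σ(v)+d_F(v).*

*Proof.* Let d = d_F(v). The case d = 0 follows from (8), so let d ≥ 1. By (T), each mark at v is a stub or a link leading to an odd subtree. Deleting these d marks therefore lowers p by ⌊d/2⌋. Also v stops paying. Hence

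$$4\ge|L(v)|\ge3+\sigma(v)+\lfloor d/2\rfloor+\sum_{f\text{ inner, at }v}r(f).$$

This excludes d ≥ 4. If d = 3, then |L(v)| = 4, σ(v) = 0, and r vanishes on all inner faces at v. All three marks at v are then weak at v, contrary to (F3). For d = 1 and d = 2, the displayed inequality gives the claim. ∎

**Lemma 8.** *In any trial, let q be the number of inner vertices of G that lie in U and have four colors. Then Δ ≥ q. If some loaded face is split, then Δ ≥ q+1.*

*Proof.* The q vertices stop paying. If a split face has r(f) > 0, it gives the extra unit. Otherwise suppose a component K of F contains a split mark.

If K is even, deleting that mark lowers p by 1. This is clear for a stub. For a link, (T) shows that one of the two parts is odd, and so both are.

If K is odd, it has a vertex t of odd degree. This vertex is outer, and d_F(t) = 1 by Lemma 7. Let P be a shortest path of links, possibly trivial, from t to a vertex t′ contained in a split mark. No link of P is split, so P lies in one of the three parts. Neither t nor t′ is interior to that part. We may therefore delete the links of P, as well as the split marks, and still have a reduction on each part. Now t also stops paying. ∎

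By Lemma 7 all lists have size at least 2, so G has minimum degree at least 2. Lemma 8 and (8) also give:

> **(S)** If |L(v)| = 2, then the list of every neighbor of v contains L(v), and no face at v is loaded.

### 5.3. A face to fold

Call an inner face bounded by a 4-cycle uvwz *foldable at w* if uv lies on the outer face, L(u) = L(v) has size 2, and w is inner.

**Lemma 9.** *There is a foldable face.*

*Proof.* The edges on the outer face form a connected subgraph whose blocks are edges or cycles. The rest of G is drawn inside these cycles. Choose a block C and a vertex a of C such that no other vertex of C lies in another block. Since G has no vertex of degree 1, C is a cycle.

Choose a shortest subpath v₀v₁…vₙ₊₁ of C such that n ≥ 1, its ends are adjacent in G, and a ∉ {v₁,…,vₙ}. Such a path exists: delete from C an edge at a. Let D be the cycle formed by the path and the edge v₀vₙ₊₁. By planarity and minimality, for 1 ≤ i ≤ n the only outer neighbors of vᵢ are vᵢ₋₁ and vᵢ₊₁.

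Let R consist of v₁,…,vₙ and the vertices inside D. Its only neighbors in V∖R are the adjacent vertices v₀ and vₙ₊₁, so R is admissible. Applying (1) to D and its interior gives

$$\sum_{f\text{ inside }D}(|f|-4)=4|R|-2e^+(R)-n .$$

Let F_D consist of the marks inside D. By (T), each vᵢ with 1 ≤ i ≤ n and d_F(vᵢ) = 1 lies in its own odd component of F_D. Using the reduction F[R] ⊆ F_D, we obtain

$$
\begin{aligned}
2\le2\xi(R)&\le 2e^+(R)-4|R|+2\sum_{i=1}^n\bigl(3-|L(v_i)|+[d_F(v_i)>0]\bigr)\\
&\qquad+\sum_{f\text{ inside }D}\bigl(2r(f)+s(f)\bigr)-\kappa(F_D)\\
&\le\sum_{i=1}^n h(v_i)-n,
\end{aligned}
$$

where h(v) = 6−2|L(v)|+d_F(v).

By Lemma 7, h(v) ≤ 2, with equality exactly when |L(v)| = 2. If h(v) = 1, then |L(v)| = 3, d_F(v) = 1 and σ(v) = 0, so v has no neighbor with a list of size 2. Thus h(vᵢ)+h(vᵢ₊₁) ≤ 2 unless both lists have size 2. If no such pair occurred among v₁,…,vₙ, we would have ∑h(vᵢ) ≤ n+1, a contradiction.

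So some u = vᵢ and v = vᵢ₊₁, with 1 ≤ i < n, have lists of size 2. By (S) their lists are equal, and the inner face at uv is bounded by a 4-cycle uvwz.

Suppose w and z are both outer. Then z = vᵢ₋₁ and w = vᵢ₊₂, so u and v have degree 2. Color G−{u,v}. Since z and w receive different colors, one of the two colorings of the edge uv extends this coloring, a contradiction. So one of w, z is inner, and by symmetry we may take it to be w. ∎

### 5.4. Folding

**Lemma 10.** *Let uvwz be foldable at w. Then no face at w is loaded, and there is a set Q of inner vertices with*

$$z\in Q,\qquad N(z)\setminus Q=\{u,w\},\qquad \eta(Q)=1.$$

*Proof.* Write L(u) = L(v) = {1,2}. By (S), {1,2} ⊆ L(w). Put q = |L(w)|−3.

**Step 1: a trial.** Let U = {u,v,w}, with ψ(u) = ψ(w) = 1 and ψ(v) = 2. This coloring spares z, and

$$e(U)-\sum_{t\in U}(|L(t)|-1)=-2-q.$$

So (6), (7) and Lemma 8 show that

$$\text{in every trial }(U,\psi,H_0),\text{ no loaded face is split and }\xi(B)\le1. \tag{9}$$

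In particular no face at w is loaded, and d_F(w) = 0.

**Step 2: the folded frame.** There is no path of length at most 3 from u to w other than uvw and uzw. Indeed, by triangle-freeness such a path would avoid v and z, and together with uvw it would form a cycle of length at most 5. Since uv lies on the outer face, this cycle would enclose the face uvwz and hence the vertex z. This contradicts Lemma 6.

Identify u and w across the face to form a vertex m with list {1,2}. Merge the parallel edges from m to v and from m to z. The result G′ = (V′,E′) is a simple connected triangle-free plane graph. It is not colorable, since a coloring would lift to G.

The face uvwz disappears, and every other face keeps its length. The vertex m is outer, and no loaded face meets m. Keeping r and F therefore gives a frame. Denote its functions by ν′, ξ′, η′. We have lost two edges and the vertex w, which paid exactly when q = 1. Hence

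$$\nu'(V')\le\nu(V)-2+(|L(w)|-1)-q=\nu(V)\le0 .$$

For R ⊆ V′∖{m}, the value of π(R) is the same in both frames, so

$$\xi'(R)=\xi(R)-|R\cap\{v,z\}|. \tag{10}$$

For a set Q of inner vertices of G′, we have η′(Q) = η(Q)−[z ∈ Q], and cleanness is the same in both frames. Also, if R ⊆ V′∖{m,v} is nonempty and G′−R is connected, then R is admissible in G, because the path uvw remains in G−R.

**Step 3: an exceptional hole.** Let H be a critical set of G′. It contains m, since all proper induced subgraphs of G are colorable. Take H̄ in G′ and put R = V′∖H̄.

The set R∖{v} is empty or admissible in G, so ξ(R∖{v}) ≥ [z ∈ R]. If v ∈ R, then ξ(R) ≥ ξ(R∖{v})+1 by (3), since v has two colors and has the two neighbors u, w outside R. In either case (10) gives ξ′(R) ≥ 0. By (3),

$$\nu'(\bar H)\le\nu'(V')-\xi'(R)\le0 .$$

If Lemma 4 applied to H in G′, it would produce a smaller counterexample. So some hole Q of H satisfies none of (a), (b), (c) in G′.

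This hole avoids m and the outer vertex v, and it is admissible in G. Since (a) fails, Lemma 5 and (10) show that z ∈ Q, that ξ(Q) = 1, and that G[Q] is connected.

**Step 4: the hole is clean.** The graph G[H∖{m,v}] is not L_ψ-colorable, since otherwise G′[H] would be colorable. Choose an L_ψ-critical set H₀ ⊆ H∖{m,v}, and let A, B be the sets of the trial (U,ψ,H₀).

The set Q∪U is connected, avoids H₀ and contains an outer vertex. It therefore lies in the outer face of G[H₀], so Q ⊆ B. By (9) and Lemma 5, ξ(B) = 1 and G[B] is connected.

We claim that H∩B = ∅. Otherwise G′[H∖B] is colorable by criticality. Lift a coloring of it to G, giving u and w the color of m, and assign arbitrary colors to the remaining vertices of V∖B. This assignment spares z, so by Lemma 5(iii) it extends to B. Restricting the extension to H colors G′[H], a contradiction.

Thus B is connected, avoids H and contains z. It lies in one face of G′[H], so B ⊆ Q. Hence Q = B, and Q is clean by (9).

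**Step 5: conclusion.** Since (b) fails, η(Q)−1 = η′(Q) < 1. As Q is clean, η(Q) is an integer, so η(Q) = 1 by Lemma 6.

If Q = {z}, cleanness gives deg_G(z) = 3. Then z has degree 2 in G′ and (c) holds, a contradiction. So Q∖{z} is nonempty, and Lemma 6 gives

$$1\le\eta(Q\setminus\{z\})\le\eta(Q)+2-|N(z)\setminus Q| .$$

Thus z has at most two neighbors outside Q. These are u and w. ∎

### 5.5. The contradiction

Take a face uvwz foldable at w, and let Q₁ be the set given by Lemma 10. Since z ∈ Q₁, the vertex z is inner. So the same face, read as vuzw, is foldable at z. Lemma 10 gives a second set Q₂ of inner vertices with

$$w\in Q_2,\qquad N(w)\setminus Q_2=\{v,z\},\qquad\eta(Q_2)=1.$$

Let k = e(Q₁∖Q₂, Q₂∖Q₁). Counting the contribution of each vertex, edge and face gives

$$\eta(Q_1\cup Q_2)+\eta(Q_1\cap Q_2)+k\le\eta(Q_1)+\eta(Q_2)=2 .$$

The edge zw shows that k ≥ 1. By Lemma 6, it follows that Q₁∩Q₂ = ∅ and k = 1.

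The other face at the edge wz is inner and, by Lemma 10, unloaded. So it is bounded by a 4-cycle wzz′w′. The inner vertices z and w have degree at least 3, so z′ ≠ u and w′ ≠ v. Hence z′ ∈ Q₁ and w′ ∈ Q₂. Then z′w′ is a second edge between Q₁ and Q₂, contradicting k = 1.

This proves Theorem 3, and with it Theorems 1 and 2. ∎

## 6. Remarks

Both theorems remain true for a plane graph if one color is deleted from each list in an independent set of outer vertices. In a critical subgraph these vertices are still outer, and there are at most ℓ/2 of them. The frames of Section 3 therefore still have negative potential by (5).

Theorems 1 and 2 suggest a common generalization, which we leave open: does Theorem 1 hold whenever G[X] has no 5-cycle?
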